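\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LK}{\mathcal{K}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}
\title{Positive solutions to the BPZ equation and\\ the Martin boundary of SLE in a polygon}
\author{Claude}
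\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the non-negative solutions to the BPZ equation with one growth point and any number of further boundary points, for all $\kappa>0$ and all real conformal weights. No growth or boundary condition is imposed. Every solution is a unique mixture of partition functions of $\SLE_\kappa(\rho)$-type processes conditioned on the conformal types of the two polygons that they cut out.
\end{abstract}

\section{Introduction}

Conformal invariance and the domain Markov property single out chordal $\SLE_\kappa$ among random curves joining two boundary points of a simply connected domain~\cite{Sch}. A polygon has more marked points, hence conformal moduli, and the natural laws there are obtained by weighting $\SLE_\kappa$ with a positive partition function. Let a curve grow from $x\in\partial\mathbb H$. Let $y_0,\dots,y_{n+1}$, with $n\ge1$, be further boundary points, called spectators, with real weights $h_0,\dots,h_{n+1}$. The partition function $\LZ$ is M\"obius covariant, with weight $h=(6-\kappa)/(2\kappa)$ at $x$ and weight $h_i$ at $y_i$, and it solves the Belavin--Polyakov--Zamolodchikov (BPZ) equation~\cite{BPZ}
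\begin{equation}\label{BPZ}
\frac\kappa2\partial_x^2\LZ+\sum_{i=0}^{n+1}\Big(\frac{2}{y_i-x}\partial_{y_i}\LZ-\frac{2h_i}{(y_i-x)^2}\LZ\Big)=0.
\end{equation}
Dub\'edat's commutation relation~\cite{Dub} leads to this equation for each curve of a commuting family. Thus one would like to know all of its positive solutions.

The known classification results impose the equation at every marked point, apart from a target. This makes the solution space finite-dimensional. The chordal case is treated in~\cite{FK,CHW}. In the radial case, Krusell, Wang and Wu~\cite{KWW} treated two curves. Feng and Wu~\cite{FW} constructed positive solutions by weighting multiple SLE with a power of the conformal radius of its complement, related them to FK-Ising interfaces, and asked for a classification. The radial solution spaces were then determined by Huang and Wu~\cite{HW}.

Much less is known in the presence of spectators. For $n=1$, equation~\eqref{BPZ} is hypergeometric. For $n\ge2$ it is a parabolic equation in $n$ cross-ratios with only one diffusive direction. Its positive solutions include the partition functions of $\SLE_\kappa(\underline\rho)$~\cite{Kyt} and of multiple SLE~\cite{Wu}, but we know of no earlier classification. We give one in this article. It shows that weighting by a function of the complement of the curve, which is the mechanism in~\cite{FW}, produces every positive solution from a short list of explicit processes.

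\subsection{BPZ equation in the strip}

Let $y_0,y_{n+1}$ be the two neighbours of $x$, and write $h_-=h_0$ and $h_+=h_{n+1}$. Map the polygon to the strip $\R\times(0,\pi)$, sending $x$ to $u\in\R$, its neighbours to $\mp\infty$, and $y_i$ to $a_i+\mathrm{i}\pi$. The state space is
\[\X=\{(u,a_1,\dots,a_n)\in\R^{n+1}:a_1<\dots<a_n\}.\]
Put $\beta(x)=\tanh(x/2)$ and $\aleph=h_-+h_+-\frac{(6-\kappa)(\kappa-2)}{8\kappa}$, and set
\[Z(t,u,a)=e^{-\aleph t+hu+\sum_{i=1}^n h_ia_i}\lim_{y\to\infty}y^{2h_+}\LZ(e^u;0,-e^{a_1},\dots,-e^{a_n},y).\]
A direct calculation turns~\eqref{BPZ} into
\begin{equation}\label{strip}
\partial_tZ+\LL Z=0,\qquad \LL=\frac\kappa2\partial_u^2+\sum_{i=1}^n\big(\beta(a_i-u)\partial_{a_i}+h_i\beta'(a_i-u)\big),
\end{equation}
and M\"obius covariance into
\begin{equation}\label{cov}
Z(t+r,u+c,a+c)=e^{-\aleph r+(h_+-h_-)c}Z(t,u,a).
\end{equation}
We first study~\eqref{strip} without assuming~\eqref{cov}. A \emph{solution} means a non-negative solution to~\eqref{strip} on $\R\times\X$. A non-zero solution is \emph{minimal} if every solution below it is a multiple of it. A solution $Z$ defines the dipolar Loewner chain
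\begin{equation}\label{chain}
\ud u_t=\sqrt\kappa\,\ud B_t+\kappa\,\partial_u\log Z\,\ud t,\qquad \ud a_i(t)=\beta(a_i(t)-u_t)\,\ud t.
\end{equation}
We write $X_t=(u_t,a_1(t),\dots,a_n(t))$, and call any solution to $\dot w=\beta(w-u)$ a \emph{trajectory}. From now on, Brownian motions and Bessel processes run at speed $\kappa$.

\subsection{Construction of positive solutions}

A half-integer $j\in\{\frac12,\dots,n+\frac12\}$ labels a \emph{side} on the top of the strip, and an integer $j\in\{1,\dots,n\}$ labels a \emph{corner}. In both cases, put $I_-=\{1\le i\le n:i<j\}$ and $I_+=\{1\le i\le n:i>j\}$. We use the increasing function
\[\hh(\gamma)=\frac{(1+\gamma)(2\gamma+\kappa-2)}{2\kappa},\qquad\gamma\ge0.\]

\begin{definition}\label{def}
A \emph{type} is a pair $(j,v)$ of one of the following two kinds.
\begin{itemize}
\item $j$ is a side, and $v\in\R$ satisfies $\pm v\le1$ whenever $I_\pm\ne\emptyset$. The \emph{inner coordinate} is $Y=u$, and $H(t,u)=\exp(vu/\kappa-v^2t/(2\kappa))$.
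\item $j$ is a corner with $h_j=\hh(\gamma)$ for some $\gamma\ge0$, and $v\in[-1,1]$, with $v=0$ if $\gamma=0$. The inner coordinates are $Y=(u,a_j)$, and
\begin{equation}\label{H}
H(t,u,a_j)=\Big(\cosh\frac{u-a_j}2\Big)^{-\frac{2(1+\gamma)}\kappa}\exp\Big(\frac{\gamma v}{\kappa}\big((1+\gamma)a_j-u\big)-\frac{\gamma^2(1+v^2)-1}{2\kappa}\,t\Big).
\end{equation}
\end{itemize}
The function $H$ solves~\eqref{strip} in the inner coordinates. Let $\QQ_{s,y}$ be $H(s,y)$ times the law of the chain~\eqref{chain} defined by $H$, started from $Y_s=y$.

There is one exception. A side with $v=\pm1$ and $I_\pm\neq\emptyset$ is called \emph{borderline}. In this case, let $\QQ^M_{s,u}$ be $H(s,u)(M+s\mp u)^+$ times the law under which $M+t\mp u_t$ is a three-dimensional Bessel process. Let $\QQ_{s,u}$ be the increasing limit of these measures as $M\to\infty$.
\end{definition}

The chain defined by $H$ is an $\SLE_\kappa(\underline\rho)$ with force points at the two ends of the strip and, for a corner, one more of weight $-2-2\gamma$ at $y_j$. The borderline measure is a one-sided part of the $\sigma$-finite measure of~\cite{NRY}, with a drift.

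Let $\Omega$ be the set of triples $\omega=(j,v,b)$, where $(j,v)$ is a type and $b=(b_i)_{i\ne j}$ is strictly increasing on each of $I_-$ and $I_+$. We shall see that $\QQ_{s,y}$-almost everywhere there is, for $i\in I_\pm$, a unique trajectory with $a_i(t)\mp t\to b_i$. With these trajectories, define $\LK_\omega$ by
\begin{equation}\label{K}
\int_\X\LK_\omega(s,\xi)\varphi(\xi)\,\ud\xi=\int\ud y\;\QQ_{s,y}\Big[\varphi(X_s)\exp\Big(\sum_{i\ne j}(h_i-1)\int_s^\infty\beta'(a_i(t)-u_t)\,\ud t\Big)\Big].
\end{equation}
Informally, the curve ends on the side or at the corner $j$, and cuts the polygon in two. Their conformal types are recorded by the \emph{shape} $[b]$, which is $b$ modulo separate translations of its two groups.

\begin{proposition}\label{prop}
For each $\omega\in\Omega$, the function $\LK_\omega$ is a minimal solution. Its chain almost surely \emph{exits at $\omega$}: $a_i(t)\mp t$ has a finite limit exactly when $i\in I_\pm$, this limit is $b_i$, and $u_t/t\to v$. The last condition is omitted for a corner with $\gamma=0$.
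\end{proposition}

\subsection{Classification}

\begin{theorem}\label{main}
Fix $\kappa>0$, $n\ge1$ and $h_1,\dots,h_n\in\R$. The minimal solutions to~\eqref{strip} are exactly the positive multiples of the functions $\LK_\omega$. Every solution can be written as
\begin{equation}\label{rep}
Z=\int_\Omega\LK_\omega\,\nu(\ud\omega)
\end{equation}
for a unique positive measure $\nu$, and every locally integrable function of this form is a solution. If $Z(s,\xi)>0$, the chain~\eqref{chain} started from $X_s=\xi$ exits at a random point of $\Omega$ with law $\LK_\omega(s,\xi)\nu(\ud\omega)/Z(s,\xi)$.
\end{theorem}

For $n=0$ the analogous statement is Widder's theorem on the heat equation~\cite{Wid}. We now return to~\eqref{BPZ}. Put $p_\pm^2=(\kappa-4)^2/4+4\kappa h_\pm$, and define
\[d_\pm=1\pm v,\quad q_\pm=2-d_\pm\quad\text{for a side};\qquad d_\pm=\gamma(1\pm v),\quad q_\pm=2+d_\pm\quad\text{for a corner}.\]
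With $\chi_\pm=(d_\pm^2-p_\pm^2)/(4\kappa)$, set
\begin{equation}\label{orbit}
\overline\LK_{j,v,[b]}=\int\LK_{j,v,b}\;e^{\chi_-b_1}\ud b_1\;e^{-\chi_+b_n}\ud b_n .
\end{equation}
The integral is over all $b$ of the given shape, and the factor belonging to an empty group is omitted.

\begin{theorem}\label{covthm}
If $p_-^2<0$ or $p_+^2<0$, then~\eqref{BPZ} has no non-zero non-negative M\"obius covariant solution. Otherwise take $p_\pm\ge0$. The extremal such solutions are the multiples of the functions $\overline\LK_{j,v,[b]}$, where $[b]$ is arbitrary and $(j,v)$ satisfies, for both signs:
\begin{itemize}
\item[(i)] if $I_\pm=\emptyset$, then $d_\pm=p_\pm$;
\item[(ii)] if $I_\pm=\{i\}$ is a single point, then $h_i<\hh\big((p_\pm+q_\pm)/2\big)$.
\end{itemize}
Every non-negative M\"obius covariant solution is a unique mixture of these.
\end{theorem}

For $n=1$ this gives two, one or no extremal solutions according as $h_1$ is below, at or above $\hh((p_-+p_+)/2)$, as the hypergeometric equation requires.

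\subsection{Strategy of the proof}

A priori, a positive solution could force the curve to sweep back and forth along the top of the strip for ever. We exclude this by running the Loewner flow backwards, where it is contracting. Flattening each sweep of the driving function by a fixed amount increases the Wiener measure by a constant factor per sweep, and distorts the flow by a bounded amount in total (Lemma~\ref{zigzag}). It follows that all spectators but at most one escape from the driving point. We then compare the system with the one in which the escaping spectators are removed.

Some of the tools are classical: backward martingales as in~\cite{Dyn}, and the Choquet--Deny argument, which is used for hypoelliptic equations in~\cite{KPP}. The conditioning in~\eqref{K} is analogous to conditioning Brownian motion on its exponential functionals~\cite{BO}.

\begin{remark}
Theorem~\ref{covthm} applies to each curve of a commuting family, for every $\kappa>0$. We do not determine which mixtures solve the equation at several points simultaneously, and we do not treat interior marked points.
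\end{remark}

\paragraph*{Outline.} Section~\ref{sec:pre} contains preliminaries. We prove Proposition~\ref{prop} in Section~\ref{sec:prop}, Theorem~\ref{main} in Section~\ref{sec:main} and Theorem~\ref{covthm} in Section~\ref{sec:cov}. A non-explosion lemma is proved in Appendix~\ref{app}. We use standard facts on Brownian motion and Bessel processes from~\cite{RY}.

\section{Preliminaries}\label{sec:pre}

\subsection{Preliminaries on the Loewner flow}

We have $|\beta''|\le\beta'$ and $\frac12e^{-|x|}\le\beta'(x)\le1-|\beta(x)|\le2e^{-|x|}$. For a gap $\ell=a_{i+1}-a_i$, let $\theta=(2u-a_i-a_{i+1})/\ell$ be the relative position of $u$. From $\dot\ell=\int_{a_i}^{a_{i+1}}\beta'(w-u)\ud w$ we obtain
\begin{gather}
\dot\ell\ge(1-e^{-\ell})\max\{\beta'(a_i-u),\beta'(a_{i+1}-u)\},\label{gap1}\\
e^{a_i-u}\le\frac{2\dot\ell}{e^{\ell/8}-1}\ \text{ if }\theta\ge-\tfrac34,\qquad e^{u-a_{i+1}}\le\frac{2\dot\ell}{e^{\ell/8}-1}\ \text{ if }\theta\le\tfrac34.\label{gap2}
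\end{gather}
Two trajectories with the same driving function satisfy
\begin{equation}\label{dist}
|\beta'(w-u)-\beta'(\tilde w-u)|\le|\beta(w-u)-\beta(\tilde w-u)|=\tfrac{\ud}{\ud t}|w-\tilde w|.
\end{equation}
For fixed $T$, let $f_s$ be the backward map $w(T)\mapsto w(s)$. Then $f_s'=\exp(-\int_s^T\beta'(w-u))\in(0,1]$, and $\log f_s'$ is $1$-Lipschitz by~\eqref{dist}. Define
\[J_\pm=\int_s^T\big(1+\beta(\pm u_t-t)\big)\,\ud t.\]

\begin{lemma}\label{pin}
Let $w$ be a trajectory with $|w(T)\mp T|\le C_0$. A bound on $|w(s)|$ implies a bound on $J_\pm$, and conversely. Either one implies a bound on $\int_s^T\beta'(w-u)$. These bounds do not depend on $T$.
\end{lemma}
\begin{proof}
Take the upper sign. The function $w(t)-t$ decreases at rate $1+\beta(u-w)\ge\beta'(w-u)$, so it is at least $-C_0$. As $\log(1+\beta)$ is increasing and $1$-Lipschitz, the rate is at most $e^{C_0}(1+\beta(u-t))$. If $w(s)$ is bounded, then $w(t)-t$ is also bounded above, and the reverse comparison holds.
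\end{proof}

For paths on $[s,T]$ we use two weighted measures. Under $\bP_{s,\xi}$, the function $u$ is a Brownian motion, $X_s=\xi$, and the weight is $\exp\sum_ih_i\int_s^T\beta'(a_i-u)$. Under $\hP_{T,\xi}$, it is a Brownian motion run backwards, $X_T=\xi$, and the weight is $\prod_if_s'(a_i(T))^{1-h_i}$. The other end of the time interval will be clear from the integrand. Time reversal and the change of variables $f_s$ give
\begin{equation}\label{dual}
\int\bP_{s,\xi}[F]\,\ud\xi=\int\hP_{T,\xi}[F]\,\ud\xi .
\end{equation}

\subsection{Preliminaries on positive solutions}

The analytic functions $\beta'(a_i-\cdot)$ are linearly independent. Hence the brackets of $\partial_u$ with the drift in~\eqref{strip} span all the $\partial_{a_i}$, and H\"ormander's theorem~\cite{Hor} applies. Thus distributional solutions are smooth, their derivatives are bounded on compact sets by local $L^1$ norms, and $X_T$ has a smooth density under $\bP_{s,\xi}$ for $T>s$.

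In particular, the solutions form a vaguely closed convex cone of positive Radon measures. By Choquet's theorem~\cite[\S30]{Cho}, every element of such a cone is an integral of extremal elements. So every solution is an integral of minimal solutions. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{mart}
Every solution satisfies $Z(s,\xi)=\bP_{s,\xi}[Z(T,X_T)]$ for all $s<T$ and $\xi\in\X$.
\end{lemma}

Conversely, a non-negative locally bounded function with this property is a solution. By Lemma~\ref{mart}, the chain~\eqref{chain} does not explode. Denote its law by $\PP^Z_{s,\xi}$, and put $\Lambda_s=\Lambda^Z_s=\int Z(s,\xi)\PP^Z_{s,\xi}\,\ud\xi$. If $F$ depends on the path on $[s,T]$ and $G$ on the path after $T$, then~\eqref{dual} gives
\begin{equation}\label{gibbs}
\Lambda_s[FG]=\Lambda_T\big[\hP_{T,X_T}[F]\,G\big].
\end{equation}
For an open set $D\subset\R\times\X$, let $S_D$ be the event that $(t,X_t)$ stays in $D$ during the time interval under consideration.

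\begin{lemma}\label{ratio}
Let $Z$ be minimal.
\begin{itemize}
\item[(a)] Each tail event has $\PP^Z$-probability $0$ for all starting points, or $1$ for all starting points.
\item[(b)] If $Z'$ is minimal and $\Lambda_s^Z,\Lambda_s^{Z'}$ are not mutually singular, then $Z'$ is a multiple of $Z$.
\item[(c)] There are random variables $c_T$ with the following property. Let $A\subset\{X_s\in K\}$ be an event depending on a bounded time interval, with $K$ compact. Suppose that almost surely $(t,X_t)\in D$ for large $t$. Then almost surely, as $T\to\infty$ along the rationals,
\[c_T\,\hP_{T,X_T}[A\cap S_D]\to\Lambda_s[A\cap S_D].\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) For a tail event, $Z$ times its probability is a solution below $Z$. So the probability is constant, and it is $0$ or $1$ by martingale convergence.

(b) The decreasing limit of $\bP_{s,\xi}[\min(Z,Z')(T,X_T)]$ is a solution below $Z$ and $Z'$. It is non-zero because the two path measures overlap.

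(c) Fix $s_0$ and a compact set $K_0$ such that $A_0=\{X_{s_0}\in K_0\}$ has $\Lambda_{s_0}[A_0]>0$. Put $c_T=\Lambda_{s_0}[A_0]/\hP_{T,X_T}[A_0]$. Consider the finite measures $\mu_0=\Lambda_{s_0}[A_0\cap\cdot\,]$ and $\mu=\Lambda_s[A\cap S_D\cap\cdot\,]$ on $\sigma(X_t:t\ge T)$. The density $\ud\mu/\ud(\mu+\mu_0)$ is a backward martingale in $T$, so by (a) it converges to its mean. By~\eqref{gibbs}, this is the asserted convergence. It is a tail event of positive probability, hence almost sure.
\end{proof}

\section{One spectator and proof of Proposition~\ref{prop}}\label{sec:prop}

\subsection{The case $n=1$}

In this subsection there is one point $a=a_1$. Put $x=u-a$ and $\ell_\pm=t\mp a$, so that $\dot\ell_\pm=1\pm\beta(x)$. Let $\alpha=h_1-\frac12+\frac1\kappa$. By Girsanov's theorem, $\hP_{T,\xi}$ is the law of a Brownian motion $x$ run backwards, weighted by
\begin{equation}\label{girs}
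\Big(\frac{\cosh(x_T/2)}{\cosh(x_s/2)}\Big)^{2/\kappa}\exp\Big(-\frac{T-s}{2\kappa}+\alpha\int_s^T\beta'(x_t)\,\ud t\Big).
\end{equation}

\begin{lemma}\label{bound}
For the chain defined by~\eqref{H}, the diffusion $x$ is recurrent, and almost surely $\max(\pm x,0)=o(\ell_\pm)$. The integrals $J_\pm$ over $[s,\infty)$ are finite, and $u_t/t\to v$ if $\gamma>0$.
\end{lemma}
\begin{proof}
We have $\ud x=\sqrt\kappa\,\ud B-\gamma(v+\beta(x))\ud t$. The drift tends exponentially fast to a non-positive limit at $+\infty$ and to a non-negative limit at $-\infty$, so $x$ is recurrent. Parameterized by the time spent in $(0,\infty)$, the process $x^+$ is a reflected diffusion with this drift, so it grows sublinearly. Thus $x^+=o(\ell_+)$. Since $u-t=x-\ell_+$ and $e^{\min(x,0)}\le\dot\ell_+$, we get $J_+\le2\int e^{x^+-\ell_+}\ud\ell_+<\infty$. The other sign is symmetric. Finally, $x_t=o(t)$ and $x_t=\gamma(a_t-vt)+o(t)$.
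\end{proof}

\begin{lemma}\label{one}
Let $Z$ be minimal, with $\int^\infty\beta'(x_t)\ud t=\infty$ almost surely. Then $h_1=\hh(\gamma)$ for some $\gamma\ge0$, and $Z$ is a multiple of one of the functions~\eqref{H}. Each of these functions is minimal.
\end{lemma}
\begin{proof}
\emph{Step 1: $x$ does not tend to $\pm\infty$.} Suppose that $x\to+\infty$, and fix a large $M$. After a time translation, $\Lambda_0[X_0\in K,\ x>M\text{ for ever}]>0$ for some compact $K$. The divergence of the integral gives arbitrarily large rational $T$ with $M<x_T\le T$. It also gives $L:=T+a_T\to\infty$, while $L/T\to0$. We prove that for such $T$ and a fixed compact $K'$,
\begin{equation}\label{slow}
\hP_{T,X_T}[X_0\in K,\ x>M\text{ on }[0,T]]\le C_Me^{-L}\,\hP_{T,X_T}[X_0\in K'].
\end{equation}
This contradicts Lemma~\ref{ratio}(c). Below, $C$ does not depend on $M$.

Put $I=\int(1-\beta(x_t))\ud t$. For a Brownian bridge conditioned to stay above $M$, the process $x-M$ is the norm of a mixture of three-dimensional Brownian bridges. The bound on the Gaussian density gives $\E I\le Ce^{-M}$, uniformly in the endpoints and the duration. By Khas'minskii's lemma, $\E e^{\lambda I}\le2$ with $\lambda=e^M/(2C)$. Brownian motion killed at $M$ has transition density
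\[\pi_T(x,x')=(2\pi\kappa T)^{-1/2}e^{-(x'-x)^2/(2\kappa T)}\big(1-e^{-2(x-M)(x'-M)/(\kappa T)}\big).\]
Let $N=\cosh^{2/\kappa}(x_T/2)\,e^{-T/(2\kappa)}\pi_T(M+1,x_T)$. On $\{X_0\in K\}$ we have $\int\beta'(x)\le I=L+O(1)$. By~\eqref{girs}, the left side of~\eqref{slow} is at most $C_MNe^{(|\alpha|-\lambda)L}$.

For the right side, require that $x>M$ and $I\le1$ on $[L,T]$, and that $x_L\in[M+1,M+2]$. Since $x_T\le T$ and $L\le T/2$, these paths have weight at least $c_MNe^{-CL}$. They satisfy $a_L\in[-1,0]$. Next keep $u$ in $[M-1,M+3]$ during $[0,L]$, which costs a factor $ce^{-CL}$. The backward flow moves $a$ towards $u$, so $X_0$ lies in a fixed compact set. For large $M$ this proves~\eqref{slow}.

\emph{Step 2: separation of variables.} By Step 1 and Lemma~\ref{ratio}(a), some deterministic $x_*$ is almost surely a limit point of $x$. Consider the translations $\tau(t,u,a)=(t+r,u+c,a+c)$, and a space-time point $\zeta_0$ with $x=x_*$. The transition density of $x$ is positive, so the transition density from $\zeta_0$ is positive at some $\tau_0\zeta_0$. Lemma~\ref{mart} and the local $L^1$ estimate give $Z(\tau\zeta)\le CZ(\zeta)$ for $\tau$ near $\tau_0$ and $\zeta$ near $\zeta_0$. By translation invariance of the equation, this holds whenever $x(\zeta)$ is near $x_*$.

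Under $\PP^{Z\circ\tau}$ this region is hit almost surely, and $Z/(Z\circ\tau)$ is a supermartingale. Hence $Z\circ\tau\le CZ$ everywhere. By minimality, $Z\circ\tau$ is a multiple of $Z$ for an open set of $\tau$, and therefore for all $\tau$. So $Z=e^{\lambda a-Et}\psi(x)$ for some $\lambda,E\in\R$, where $\psi>0$ and
\begin{equation}\label{ode}
\tfrac\kappa2\psi''+\beta\psi'+(h_1\beta'-\lambda\beta-E)\psi=0.
\end{equation}

\emph{Step 3: identification.} Since $\psi$ does not oscillate at $\pm\infty$, we have $1+2\kappa(E\pm\lambda)\ge0$. Write these two numbers as $\gamma^2(1\pm v)^2$, with $\gamma\ge0$ and $|v|\le1$. The function~\eqref{H} has the same $E$ and $\lambda$, and solves the equation with weight $\hh(\gamma)$. Both functions make $x$ recurrent. If $h_1\ne\hh(\gamma)$, divide the one with the larger weight by the other. The quotient is a positive, strictly superharmonic function of a recurrent diffusion, which is impossible. So $h_1=\hh(\gamma)$, and the quotient is constant.

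Finally, decompose~\eqref{H} into minimal solutions. By Lemma~\ref{bound}, almost all of them satisfy the hypothesis of the lemma, with the same $v$. Hence~\eqref{H} is minimal.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

\begin{proof}[Proof of Proposition~\ref{prop}]
If $I_\pm\ne\emptyset$, then $J_\pm<\infty$ on $[s,\infty)$ almost everywhere. This is Lemma~\ref{bound} for a corner, and is standard for a side. The trajectories with $w(T)=T+b$ increase with $T$. By the proof of Lemma~\ref{pin}, they converge to a trajectory with $w(t)-t\to b$. It is unique, because distances between trajectories increase. The same holds on the left. The trajectories are correctly ordered at large times, hence at all times. So the right side of~\eqref{K} defines a non-zero measure $m_s$ on paths in $\X$.

We check that $m_s[X_s\in K]$ is finite for compact $K$, locally uniformly in $s$. On this event, Lemma~\ref{pin} bounds the exponential in~\eqref{K} and the relevant $J_\pm$. This suffices except in the borderline case, say $v=1$. There, $J_+\le C$ forces the occupation density $L^z$ of $t-u_t$ to be at most $2C$ for half of the levels $z\in[-1,0]$. The Bessel process hits $M+z$ with probability $1-O(1/M)$, and then $L^z$ is exponential with mean $2(M+z)/\kappa$. Thus $\QQ^M_{s,u}[J_+\le C]$ is bounded uniformly in $M$, as required.

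The measure $\QQ_{s,y}$ is obtained by running the inner version of $\bP_{s,y}$ until time $T$ and continuing with $\QQ_{T,Y_T}$. In the borderline case this follows by monotone convergence. Applying~\eqref{dual} to the inner coordinates, we see that the measures $m_s$ satisfy~\eqref{gibbs}. Their marginals therefore solve~\eqref{strip} in the sense of distributions. So $\LK_\omega$ is a solution and $\Lambda_s^{\LK_\omega}=m_s$. The chain exits at $\omega$ for almost every starting point, and then for every one, because $X_T$ has a density.

Let $Z\le\LK_\omega$ be a solution. Then $(Z/\LK_\omega)(t,X_t)$ is a bounded martingale. Under $m_s$, the state $X_t$ is a function of $(Y_r)_{r\ge t}$, so the limit is a tail variable of $Y$. Such a variable is a constant, independent of the starting point. This is classical for Brownian motion and the Bessel process, and follows from Lemmas~\ref{one} and~\ref{ratio}(a) for a corner. Hence $Z$ is a multiple of $\LK_\omega$.
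\end{proof}

\section{Oscillations of the driving function and proof of Theorem~\ref{main}}\label{sec:main}

The proof of Theorem~\ref{main} rests on three lemmas.

\begin{lemma}\label{zigzag}
Let $Z$ be minimal, and suppose that a gap $\ell=a_{i+1}-a_i$ tends to infinity almost surely. Then almost surely, either $\theta\le3/4$ for all large times or $\theta\ge-3/4$ for all large times.
\end{lemma}

\begin{lemma}\label{insert}
Let $Z$ be minimal, and suppose that $\int^\infty\beta'(a_i-u)\ud t<\infty$ almost surely. Then almost surely $u_t\ne a_i(t)$ for all large $t$. Consequently, $a_i(t)-t$ or $a_i(t)+t$ converges.
\end{lemma}

\begin{lemma}\label{barrier}
Let $n=1$, and fix $s$ and a compact set $K$. There are a compact set $K'$ and a constant $C$ with the following property. For every $T>s$ and almost every $\xi$ satisfying $\ell_\pm\ge C$ and $-\ell_-^{1/8}<x<\ell_+^{1/8}$ at time $T$,
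\[\hP_{T,\xi}[X_s\in K]\le C\,\hP_{T,\xi}[X_s\in K',\ J_-+J_+\le C].\]
\end{lemma}

\subsection{Proof of Lemma~\ref{zigzag}}

\begin{proof}[Proof of Lemma~\ref{zigzag}]
Fix $\delta$ with $e^{\delta/(4\kappa)}\ge4$, and then a large $R$ depending only on $\kappa$ and $\delta$. If the lemma fails, then by Lemma~\ref{ratio}(a), $\theta$ crosses $[-3/4,3/4]$ infinitely often almost surely. There are then $s$ and a compact set $K\subset\{\ell>R,\ \theta<-3/4\}$ with $\Lambda_s[X_s\in K]>0$. Let $N$ be the number of passages of $\theta$ from $-3/4$ to $3/4$, read backwards on $[s,T]$. We show that, for a compact $K'$ and a constant $C$ independent of $T$ and $\xi$,
\begin{equation}\label{zz}
\hP_{T,\xi}[2^N;X_s\in K]\le C\,\hP_{T,\xi}[X_s\in K'].
\end{equation}
By~\eqref{gibbs}, this bounds $\Lambda_s[2^N;X_s\in K]$ uniformly in $T$, a contradiction. In the rest of the proof time runs backwards, and we discard the paths on which $\ell$ falls to $R$.

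\emph{Step 1: a second driving function.} Let $\tilde u=u$ until the first time when $\theta\le-3/4$. From then on there is a \emph{mode}, left or right, initially left, and we alternate two kinds of stages.
\begin{itemize}
\item In a \emph{parallel stage}, $\tilde u=u$ in the left mode and $\tilde u=u-\delta$ in the right mode. The stage ends when $|\theta|=1/4$.
\item In a \emph{wedge stage}, let $m$ and $d$ be the midpoint and half-length of the gap at the start. Let $r$ be the elapsed time, and $d_r=d-r$. The stage ends when $u$ leaves the wedge $|u-m|<d_r/2$. Given the time and side of this exit, let $\tilde u$ be an independent Brownian motion conditioned to leave the wedge $m-d_r/2<\tilde u<m+d_r/2-\delta$ at the same time and through the same side. This side is the new mode.
\end{itemize}
Trajectories have speed less than $1$. So during a wedge stage, both driving functions stay at distance at least $d_r/2$ from $a_i$ and $a_{i+1}$. These two points are therefore within $4e^{-d_r/2}$ of $m\mp d_r$. For large $R$, it follows that $d_r\ge\ell/3$, $|\dot\ell|\ge1$ and $|\theta|<2/3$ throughout the stage, and that $|\theta|>1/3$ at its end.

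Thus a wedge stage starts from $u=m-d/4$ in the left mode, and from $u=m+d/4$ in the right mode. On $\{X_s\in K\}$, time $s$ belongs to a parallel stage in the left mode, and the mode has changed at least $N$ times.

\emph{Step 2: the gain in Wiener measure.} For a wedge stage, let $k$ and $\tilde k$ be the Brownian exit densities of the two wedges at the observed time and side. Let $\mathcal R$ be the product of the ratios $\tilde k/k$. Given the past, each piece of $\tilde u$, weighted by its ratio, is a stopped Brownian motion. By successive conditioning, for every functional $F\ge0$,
\begin{equation}\label{domin}
\E[\mathcal R\,F(\tilde u);X_s\in K]\le\E[F(u)].
\end{equation}
The first passage density to a line at initial distance $D$ which approaches at speed $1/2$ is
\[g_D(r)=D(2\pi\kappa r^3)^{-1/2}\exp\big(-(D-r/2)^2/(2\kappa r)\big).\]
Let $D$ and $\tilde D$ be the initial distances of $u$ and $\tilde u$ to their exit lines. Then $k\le g_D(r)$ and $\tilde k=(1-\epsilon)g_{\tilde D}(r)$, where $\epsilon$ is the probability that the first passage bridge touches the opposite side. If the mode does not change, then $D=\tilde D=d/4$. If it changes, then $D=3d/4$ and $\tilde D=D-\delta$. In that case $D-r/2=r/4+3d_r/4$, so
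\[g_{\tilde D}(r)/g_D(r)\ge\tfrac12e^{\delta/(4\kappa)}\ge2 .\]

The distance from the first passage bridge to its line is the norm of a three-dimensional Brownian bridge ending at $0$. The distance from the straight segment joining its endpoints to the opposite side is affine in time, at least $d/4$ at the start and at least $d_r/2$ at the end. The formula for a Brownian bridge to cross a line, applied to each coordinate, gives
\[\epsilon\le6\exp\Big(-\frac{d\,d_r}{12\kappa r}\Big)\le\frac{72\kappa r}{d\,d_r}=72\kappa\int_0^r\frac{\ud r'}{d_{r'}^2}\le C\int\frac{|\ud\ell|}{\ell^2}.\]
The sum over all stages is at most $C/R$. Hence $\mathcal R\ge2^{N-1}$ on $\{X_s\in K\}$.

\emph{Step 3: comparison of the flows.} Let $w$ and $\tilde w$ be the backward trajectories of a point $w(T)\le a_i(T)$, driven by $u$ and $\tilde u$. In a parallel stage in the left mode, $|w-\tilde w|$ decreases. By~\eqref{dist}, its decrease bounds the change in $\log f'-\log\tilde f'$.

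In all other stages, as long as $|w-\tilde w|\le1$, both $1+\beta(w-u)$ and $1+\beta(\tilde w-\tilde u)$ are at most $C_\delta e^{-\ell/8}|\dot\ell|$, by~\eqref{gap2} and Step 1. These stages change $w-\tilde w$ and $\log f'-\log\tilde f'$ by at most $C_\delta e^{-R/8}$ in total. For large $R$ we conclude that $|f_s-\tilde f_s|\le1$ and $|\log f_s'-\log\tilde f_s'|\le1$ on $(-\infty,a_i(T)]$.

On $[a_{i+1}(T),\infty)$ we argue in the same way with the right mode and the quantity $|w-\tilde w-\delta|$, which is initially $\delta$. Both differences are then at most $2\delta+1$.

So on $\{X_s\in K\}$ the two weights are comparable, and so are all gaps other than the $i$-th. The $i$-th gap of $\tilde X_s$ is at least $R-2\delta-2\ge1$. Hence $\tilde X_s$ lies in a fixed compact set $K'\subset\X$, and~\eqref{zz} follows from~\eqref{domin}.
\end{proof}

\subsection{Proofs of Lemmas~\ref{insert} and~\ref{barrier}}

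\begin{proof}[Proof of Lemma~\ref{insert}]
Fix $s<S<T$ and a compact set $K$. Run $u$ backwards from $T$, and let $\tau$ be the largest time in $[S,T]$ with $u_\tau=a_i(\tau)$. If $\tau$ exists, insert an independent Brownian piece of duration $1$ at time $\tau$, and then continue with the increments of $u$. The result $\tilde u$ is again a Brownian motion.

With probability bounded below, the inserted piece moves by at most $1$. It then contributes at least $\beta'(2)$ to $\int\beta'(\tilde a_i-\tilde u)$. It moves every point by at most $2$ relative to the driving point, with derivative in $[e^{-1/2},1]$. By~\eqref{dist}, $|\tilde f_{s-1}-f_s|\le3$ and $|\log\tilde f'_{s-1}-\log f'_s|\le3$. So the weights and gaps are comparable, and~\eqref{gibbs} gives
\[\Lambda_s[X_s\in K,\ u_t=a_i(t)\text{ for some }t\ge S]\le C\Lambda_{s-1}\Big[X_{s-1}\in K',\ \int_{S-1}^\infty\beta'(a_i-u)\ud t\ge\beta'(2)\Big].\]
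Here $C$ and the compact set $K'$ do not depend on $S$, so the right side tends to $0$ as $S\to\infty$. The last assertion follows from $1-|\beta|\le4\beta'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{barrier}]
Fix $a_T$, so that $a_t=a_T+\int_t^T\beta(x)$. By~\eqref{girs}, it suffices to compare the two events as measures in $x_T$, when $x$ is a Brownian motion with Lebesgue-distributed starting point, weighted by $\exp(\alpha\int\beta'(x))$. We treat $J_+$ first. Take $M>\max_K|x|$, and put
\[\sigma_t=\int_s^t\min\{1,1+\beta(x_r)\}\,\ud r,\qquad\Gamma(\sigma)=M+(1+\sigma)^{1/4},\qquad z=x-\Gamma(\sigma).\]
On $\{X_s\in K\}$ we have $\sigma_T\ge\ell_+(T)/2-O(1)$. The hypothesis then gives $z_s<0$ and $z_T<0$. Let $\LG$ be the $\sigma$-field generated by $\min(z,0)$. The clock $\sigma$ is $\LG$-measurable, because $\dot\sigma=\min\{1,1+\beta(\min(z,0)+\Gamma(\sigma))\}$.

Pass to the measure under which $z$ is a Brownian motion. Split the stochastic integral in the Girsanov density according to $z=\min(z,0)+z^+$, and integrate the second part by parts. On $\{z_s,z_T<0\}$, the density is a $\LG$-measurable factor times $e^{-A}$, where
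\[A=\frac1\kappa\int z^+|\Gamma''(\sigma)|\,\ud\sigma\ge0.\]
Given $\LG$, the positive excursions of $z$ are independent Brownian excursions of given lengths, and $\dot\sigma=1$ on them. Hence $\E[(z_t^+)^4\,|\,\LG]\le C\sigma_t^2$, and so $\E[A\,|\,\LG]\le C$. The same moment bound gives $\E[J^*\,|\,\LG]\le C$ for $J^*=\int\min(1,e^{x-\sigma})\ud t$; at times when $x\le0$, use $e^x\le\dot\sigma$. Thus $A+J^*\le C$ with conditional probability at least $1/2$.

On the positive excursions, $\beta'(x)\le1-\beta(x)\le2e^{-\Gamma(\sigma)}$, which is integrable in $\sigma$. Resampling these excursions therefore changes $\int\beta'(x)$ and each $a_t$ by a bounded amount, and it preserves $x_s$ and $x_T$. If $X_s\in K$ before resampling, then afterwards $X_s$ is in a fixed compact set $K'$. On the latter event $u_t-t\le x_t-\sigma_t+C$, so $J_+\le CJ^*$. Taking conditional expectations given $\LG$ proves the inequality with $J_+$ alone.

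Now apply the symmetric argument to the event $\{X_s\in K',J_+\le C\}$. Outside the resampled excursions $u$ changes by a bounded amount, and on them $e^{u-t}\le Ce^{x}$ has bounded integral. So $J_+$ remains bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be minimal.

\emph{Step 1: the parameters $j$ and $b$.} Call an index $i$ recurrent if $\int^\infty\beta'(a_i-u)=\infty$; by Lemma~\ref{ratio}(a) this is not random. By~\eqref{gap1}, the gaps adjacent to a recurrent point diverge. Suppose that $i<i'$ are both recurrent. Lemma~\ref{zigzag} and~\eqref{gap2} show that $e^{a_i-u}$ or $e^{u-a_{i+1}}$ is integrable in time, which is a contradiction.

So at most one index is recurrent. By Lemma~\ref{insert}, the other points escape to the left or to the right. The order of the points is preserved, and a point lying beyond an escaping point also escapes. This defines a side or a corner $j$, and deterministic limits $b_i$. They are strictly increasing in each group, because gaps increase.

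\emph{Step 2: removing the escaping points.} Fix $s_0$ and a compact set $K_0$ with $\Lambda_{s_0}[X_{s_0}\in K_0]>0$. If $j$ is a side and $I_\pm\ne\emptyset$, take $M$ so large that the path eventually stays in $D^\pm=\{\pm u<t+M\}$, and that $\Lambda_{s_0}[X_{s_0}\in K_0,S_{D^\pm}]>0$. Below, $D$ is one of these sets or the whole space.

Fix a countable algebra of events of the inner path, each depending on a bounded time interval, which generates the $\sigma$-field of that path. Fix one sample path on which Lemma~\ref{ratio}(c) holds for the countably many events used below. Since $X_T$ has a density, we may also assume that it avoids the null sets of Lemma~\ref{barrier} at rational times. We shall choose rational times $T_k\to\infty$. Let $\hP_k$ be $c_{T_k}$ times the backward measure of the inner coordinates alone, started from $Y_{T_k}$. Let $H_k(t,\cdot)$ be the density of $Y_t$ under $\hP_k$ restricted to $S_D$. Let $J$ be the sum of the $J_\pm$ over the non-empty groups.

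Suppose that $Y_s$ and $J$ are bounded. By Lemma~\ref{pin}, $f_s$ and $\log f_s'$ are then bounded within distance $1$ of the convex hull of each group. So $X_s$ lies in a compact subset of $\X$, and the weights of the escaping points are bounded below. Lemma~\ref{ratio}(c) gives, for every integer $s$, compact $K$ and constant $C$,
\begin{equation}\label{bdd}
\limsup_{k}\hP_k[Y_s\in K,\ J\le C]<\infty.
\end{equation}
Conversely, the weights of the escaping points are bounded above on $\{X_{s_0}\in K_0\}$. Suppose that $H_k\to\bar H$ locally uniformly, and let $A$ be an event of our algebra depending on $[s_0,t]$. Apply Lemma~\ref{ratio}(c) to $A\cap\{X_{s_0}\in K_0,|Y_t|\le m\}$, use~\eqref{dual}, and let $m\to\infty$. This gives
\begin{equation}\label{ac}
\Lambda_{s_0}[X_{s_0}\in K_0,\ A\cap S_D]\le C\int_{|y|\le C}\bP_{s_0,y}[\bar H(t,Y_t);A\cap S_D]\,\ud y ,
\end{equation}
where the right side involves only the inner coordinates, and $C$ does not depend on $A$.

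We claim that for some type $(j,v)$, the inner marginal of $\Lambda_{s_0}$ on $\{X_{s_0}\in K_0\}\cap S_D$ is absolutely continuous with respect to $\int\QQ_{s_0,y}\ud y$.

\emph{Step 3: the claim for a side.} Choose $T_k$ with $u_{T_k}/T_k\to v\in[-\infty,\infty]$. Then $\pm v\le1$ whenever $I_\pm\ne\emptyset$.

Suppose that these inequalities are strict, and take for $D$ the whole space. Then $H_k$ is a multiple of the heat kernel. Under the corresponding Brownian bridges, $J$ has bounded mean. By~\eqref{bdd}, $H_k(s,\cdot)$ is locally bounded in $L^1$ for every integer $s$. If $v$ were infinite, comparing the Gaussian kernels at two different times would give $H_k\to0$ locally uniformly, contrary to~\eqref{ac}. So $v$ is finite, and a subsequence of $H_k$ converges to a multiple of $H$. The claim follows from~\eqref{ac}.

In the borderline case, say $v=1$, take $D=D^+$. Now $H_k$ is a multiple of the heat kernel times
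\[1-\exp\Big(-\frac{2(M+t-u)^+(M+T_k-u_{T_k})}{\kappa(T_k-t)}\Big).\]
Thus $H_k=N_k(1+o(1))H(t,u)(M+t-u)^+$ for some constants $N_k$. Under the conditioned bridge, $M+t-u_t$ is a three-dimensional Bessel bridge with endpoint $o(T_k)$, so $J$ again has bounded mean. By~\eqref{bdd} the $N_k$ are bounded, and~\eqref{ac} gives domination by a multiple of $\int\QQ^M_{s_0,u}\ud u$.

\emph{Step 4: the claim for a corner.} Take for $D$ the whole space, and put $x=u-a_j$ and $\ell_\pm=t\mp a_j$. Recurrence gives $\ell_\pm\to\infty$. We can choose $T_k$ with $-\ell_-^{1/8}<x<\ell_+^{1/8}$, since otherwise $\int^\infty e^{-|x|}\ud t$ would be finite. By Lemma~\ref{barrier} and~\eqref{bdd}, $H_k(s,\cdot)$ is locally bounded in $L^1$ at integer times. The same bound holds at intermediate times, by running the backward process on to the preceding integer.

The $H_k$ solve~\eqref{strip} with one point for $t<T_k$, so a subsequence converges locally uniformly to a solution $\bar H$. By~\eqref{ac}, our inner marginal is dominated by a multiple of $\Lambda_{s_0}^{\bar H}$. Decompose $\bar H$ into minimal solutions. By Lemma~\ref{one}, only the functions~\eqref{H} charge the event that $j$ is recurrent. In particular $h_j=\hh(\gamma)$ for some $\gamma\ge0$. If $\gamma>0$, then $\lim u_t/t$ is deterministic under $\PP^Z$, so only one $v$ contributes. This proves the claim.

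\emph{Step 5: conclusion.} Let $\omega=(j,v,b)$. Under both $\Lambda^Z_{s_0}$ and $\Lambda^{\LK_\omega}_{s_0}$, the escaping points are the unique trajectories with limits $b_i$. They are thus the same function of the inner path. By the claim, the two measures are not mutually singular. Proposition~\ref{prop} and Lemma~\ref{ratio}(b) show that $Z$ is a multiple of $\LK_\omega$.

Choquet's theorem now gives~\eqref{rep} almost everywhere for every solution, and Lemma~\ref{mart} gives it everywhere. Hence $Z\,\PP^Z=\int\LK_\omega\PP^{\LK_\omega}\nu(\ud\omega)$. By Proposition~\ref{prop}, the exit point has the stated law, which determines $\nu$. The converse assertion follows from Fubini's theorem.
\end{proof}

\section{M\"obius covariance and proof of Theorem~\ref{covthm}}\label{sec:cov}

\begin{proof}[Proof of Theorem~\ref{covthm}]
\emph{Step 1: $p_\pm^2\ge0$ is necessary.} Let $Z$ satisfy~\eqref{cov}, with $Z(0,\xi)>0$. Force $u$ to move, in a short fixed time, to distance $M$ to the left of $a_1$. Keep it for time $M^3$ in a window of fixed width $L$ moving at speed $1$, and then bring it back quickly to its initial position relative to $a_1$. The weight of such a path is bounded below, and its final state is close to a translate of $\xi$. Lemma~\ref{mart} and~\eqref{cov} give
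\[1\ge c\exp\Big(-CM^2-M^3\Big(\frac{p_-^2}{2\kappa}+\frac{\kappa\pi^2}{2L^2}\Big)\Big).\]
Letting $M\to\infty$ and then $L\to\infty$, we get $p_-^2\ge0$. The other sign is symmetric.

\emph{Step 2: reduction to convergence of~\eqref{orbit}.} The translation in~\eqref{cov} shifts $b_i$ by $c\mp r$ for $i\in I_\pm$. It multiplies $H$ by $\exp\sum_\pm(1-d_\pm^2)(r\mp c)/(4\kappa)$. The factor in~\eqref{cov} is the same expression with $p_\pm$ in place of $d_\pm$. By uniqueness in Theorem~\ref{main}, a solution is covariant if and only if it is a mixture of the functions~\eqref{orbit} over types satisfying (i), and this mixture is unique. It remains to show that such a function is locally integrable exactly when (ii) holds.

Changing the $b_i$ by bounded amounts changes the positions by bounded amounts and the derivatives by bounded factors, by~\eqref{dist}. So local integrability does not depend on the shape, and we may average over a compact set $B$ of shapes. Change variables from $b_i$ to $a_i(s)$. The average becomes
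\[F(s,\xi)=\QQ_{s,y}\Big[e^{\chi_-b_1-\chi_+b_n}\exp\Big(\sum_{i\ne j}h_i\int_s^\infty\beta'(a_i-u)\Big);\ \mathcal E,\ [b]\in B\Big].\]
Here all points start from $\xi$, and $\mathcal E$ is the event that $a_i(t)\mp t$ has a finite limit $b_i$ for each $i\in I_\pm$.

Put $x_-=u-a_1$ and $x_+=a_n-u$. The factors in $F$ belonging to these two points are, up to constants, $\exp\int U_\pm(x_\pm)\ud t$, where
\[U_-=h_1\beta'+\chi_-(1-\beta),\qquad U_+=h_n\beta'+\chi_+(1-\beta).\]
For a side, under the chain defined by $H$, the process $x_\pm$ has generator
\[G_\pm=\tfrac\kappa2\partial_x^2+(q_\pm-1+\beta(x))\partial_x.\]
For a corner, this holds up to a drift error $O(e^{-|u-a_j|})$ when $u$ is on the corresponding side of $a_j$. Conjugation by an exponential turns $G_\pm+U_\pm$ into the operator~\eqref{ode}, with $\gamma=(p_\pm+q_\pm)/2$ in the notation of Lemma~\ref{one}. If the weight is less than $\hh(\gamma)$, then~\eqref{H} gives a strict positive supersolution, so the operator is subcritical. If the weight equals $\hh(\gamma)$, its Doob transform is the recurrent diffusion of Lemma~\ref{bound}.

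\emph{Step 3: (ii) is sufficient.} If a group has at least two points, then $[b]\in B$ and~\eqref{gap1} bound $\int\beta'(a_i-u)$ for each of them. We may then delete all but the outermost point, and lower its weight until (ii) holds for it. So assume that each group has at most one point.

By subcriticality, the solution $\psi_\pm$ to $(G_\pm+U_\pm)\psi=0$ of minimal growth at $-\infty$ is positive, and is not of minimal growth at $+\infty$. Its logarithmic derivative is bounded. As $x\to+\infty$, after normalization, $\psi_\pm=1+O(e^{-\epsilon x})$ if $q_\pm>0$, and $\psi_\pm=x+c+O(e^{-\epsilon x})$ if $q_\pm=0$. These expansions can be differentiated. In the second case we may make $c$ large by adding a multiple of the other positive solution.

Define $S=\psi_-(x_-)$ around $a_1$, $S=\psi_+(x_+)$ around $a_n$, and $S=1$ around a corner $a_j$, omitting the pieces of empty groups. Glue them by a smooth partition of unity in the zone $|\theta|\le1/2$ of each gap.

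A modification is needed for a borderline type with both groups non-empty, say $v=1$. Let $\mu$ be the speed density of the $\psi_-$-transform of $G_-+U_-$. Define $\phi$ by
\[\phi'(x)=-\frac{2}{\kappa\mu(x)}\int_{-\infty}^x(1+\beta)\mu,\qquad\phi(x)=c-x+O(e^{-\epsilon x})\ \text{ as }x\to+\infty.\]
Then $(G_-+U_-)(\psi_-\phi)=-(1+\beta)\psi_-$. In this case we use $\psi_-(x_-)(\ell+\phi(x_-))$ around $a_1$. For large $c$ it is at least $\psi_-(x_-)$ there.

In all cases, neighbouring pieces agree up to $O(e^{-\epsilon'\ell})$ in the gluing zones. By~\eqref{gap2}, the generator $\mathcal A$ of the chain defined by $H$ therefore satisfies
\[(\mathcal A+U_-+U_+)S\le CS\sum_{\text{gaps}}e^{-\epsilon'\ell}\,\dot\ell\]
when the gaps are bounded below. The last sum has bounded time integral. So $S\exp\int(U_-+U_+)$ has bounded expectation. On $\mathcal E$ we have $S\to1$; in the borderline case, $S/(M+t\mp u_t)\to1$ under $\QQ^M$ instead. Fatou's lemma shows that $F$ is locally bounded.

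\emph{Step 4: (ii) is necessary.} Suppose that $I_-=\{1\}$ and that (ii) fails. Since $F$ increases with $h_1$, assume that $h_1=\hh((p_-+q_-)/2)$. Start with $x_-$ near $0$ and all gaps large, and let $B$ be a unit neighbourhood of the initial shape. As long as $\theta\le0$ in the first gap,~\eqref{gap2} shows that the other gaps barely change, and that the weight of a path is within a bounded factor of its weight for $G_-+U_-$. By Lemma~\ref{bound}, the recurrent Doob transform keeps $\theta\le0$ for ever with positive probability. Hence, for every $k$, the paths stopped at the $k$-th downcrossing of $[0,1]$ by $x_-$ have total weight at least $c>0$.

Continue such a path by pushing $x_-$ up to a large constant, and then asking that $\int e^{-|a_i-u|}\ud t$ be small for all $i\ne j$, with no further downcrossing. This has weight bounded below, whatever the length of the first gap. For a side, this follows from the transience of $t\mp u_t$ under $\QQ$. For a corner, $x_-$ has drift at least $1$ until $u$ comes within a bounded distance of $a_j$, the integral $\int e^{u-a_j}\ud t$ up to that time has bounded mean, and afterwards Lemma~\ref{bound} applies. The resulting contributions to $F$ are disjoint for different $k$. So $F=\infty$ on an open set.
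\end{proof}

\appendix
\section{Proof of Lemma~\ref{mart}}\label{app}

\begin{proof}[Proof of Lemma~\ref{mart}]
It\^o's formula and Fatou's lemma give $Z(s,\xi)\ge\bP_{s,\xi}[Z(T,X_T)]$. Over a bounded time, the backward flow maps a compact set $K$ of configurations $a$ into a fixed compact set, whatever the driving function, and the weights are bounded above and below. Integrate the inequality at time $s-L$ over a large compact set, and use~\eqref{dual}. For every $L\ge1$ we obtain
\begin{equation}\label{apriori}
\sup_{t\in[s,T]}\int_{\R\times K}Z(t,u,a)\,e^{-u^2/(\kappa L)}\,\ud u\,\ud a<\infty.
\end{equation}
For $\varphi\in C_c^\infty(\X)$, put $\varphi_t(\xi)=\hP_{t,\xi}[\varphi(X_s)]$. On $[s,T]$ this smooth function solves $\partial_t\varphi_t=\LL^*\varphi_t$ and is supported in some $\R\times K$. It satisfies $|\varphi_t|+|\partial_u\varphi_t|\le Ce^{-cu^2}$. Insert a cutoff in $u$ and integrate by parts. By~\eqref{apriori} with $L$ large, the error terms vanish as the cutoff is removed. So $\int Z(t,\cdot)\varphi_t$ does not depend on $t$. By~\eqref{dual}, the identity in the lemma holds for almost every $\xi$.

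Since $X_r$ has a density for $r\in(s,T)$, it follows that $\bP_{s,\xi}[Z(T,X_T)]=\bP_{s,\xi}[Z(r,X_r)]$ for every $\xi$. Let $r\downarrow s$ and apply Fatou's lemma.
\end{proof}

\end{document}
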